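\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\PO{\mathcal O}
\def\W{\mathcal W}

\begin{document}

\title[Algebras of piecewise smooth distributions]
{Piecewise smooth functions in several variables: A classification of their algebras of Schwartz distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the line, shifting one factor before multiplying turns the derivatives of piecewise smooth functions into an associative differential algebra of Schwartz distributions. We solve the corresponding existence and uniqueness problem in $\RE^n$, for every finite polyhedral partition. The associative products are in bijection with the rules that assign two adjacent chambers to each cell, subject to a single compatibility condition. Such products exist for all generic partitions. In the plane they exist if and only if at most four chambers meet at each vertex. For an arrangement of $m$ hyperplanes there are exactly $2^m$ of them if the crossings are normal. Otherwise there is none, not even with values outside the space of distributions. Finally, if associativity is dropped, every translation invariant product of polyhedral distributions that satisfies the Leibniz rule and is bilinear over the smooth functions is an average of shifted products.
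\end{abstract}

\maketitle

\section{Introduction.}

Let $\C$ be an algebra of locally integrable functions on $\RE^n$. A classical problem is to extend its product to the distributional derivatives of its elements, while keeping associativity and the Leibniz rule. Schwartz \cite{Schwartz} showed that this cannot be done for the continuous functions. Colombeau's algebras \cite{Colombeau} contain all distributions, but they only guarantee the product of smooth functions; see \cite{Ober} for a survey. Interface problems call for a third class, the piecewise smooth functions. For these, commutativity has to be given up, because a derivation of a commutative algebra annihilates every idempotent.

On the line the problem has a complete solution. Associative algebras containing step functions and their derivatives go back to Fuchssteiner \cite{Fuchs1,Fuchs2}. Dias and Prata \cite{DP} obtained such an algebra from the formula
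\begin{equation}\label{shift1}
F*G=\lim_{\epsilon\downarrow0}F(x)\,G(x+\epsilon).
\end{equation}
Dias, Jorge and Prata \cite{DJP1} used it to write Schr\"odinger operators with point interactions in terms of Schwartz distributions. Their basic tools are the two \emph{shifting deltas}
\begin{equation}\label{deltas}
\psi*\delta=\psi(0^-)\,\delta,\qquad \delta*\psi=\psi(0^+)\,\delta .
\end{equation}
The same authors later proved \cite{DJP2} that the product is unique, except that the direction of the shift may be chosen separately at each point.

In several variables, tensor products of \eqref{shift1} cover the rectangular grids. As far as we know, it has remained open which other configurations of interfaces carry an associative product, and how many products they carry.

Our main goal is to answer both questions for an arbitrary finite partition $\Sigma$ of $\RE^n$ into convex polyhedra meeting face to face. We start from \eqref{deltas}. For each cell $\tau$, of any dimension, we choose two chambers $s(\tau)$ and $t(\tau)$ containing it. They play the roles of $0^-$ and $0^+$: for a piecewise smooth function $\psi$ with pieces $\psi_p$, we ask that the surface measure $\delta_\tau$ satisfy
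\begin{equation}\label{rule}
\psi*\delta_\tau=\psi_{s(\tau)}\,\delta_\tau,\qquad \delta_\tau*\psi=\psi_{t(\tau)}\,\delta_\tau .
\end{equation}
We prove (Theorem \ref{main}) that every associative product has this property. We also prove that a given pair $(s,t)$ comes from an associative product, which is then unique, if and only if
\begin{equation}\label{compat}
s(\kappa)=s(\tau)\quad\text{or}\quad t(\kappa)=t(\tau)\qquad\text{whenever $\kappa$ is a facet of $\tau$.}
\end{equation}
No continuity or invariance of the product is assumed.

For $n=1$ condition \eqref{compat} only says that the two sides of a point are different, and we recover the products of \cite{DJP2}. For $n\ge2$ it is a real restriction. A triple junction in the plane carries six products, a crossing carries four, and a junction of five sectors carries none.

The proof identifies products of distributions with cup products on the complex dual to $\Sigma$. Several ingredients on the combinatorial side are known. We use the Alexander--Whitney formula \cite{Whitney}, applied to chains of paths of the kind studied in \cite{GLMY}. The coefficients that we find for a constant shift are those of the fan displacement rule of Fulton and Sturmfels \cite{FS}, which also underlies the diagonals of polytopes in \cite{MTTV}. A related obstruction, the absence of a coassociative diagonal on the associahedra, is due to Markl and Shnider \cite{MS}.

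In section 2 we describe the spaces of distributions. In section 3 we reduce the products that satisfy the Leibniz rule to cup products. In section 4 we extend \eqref{shift1} to $\RE^n$ and show that its averages exhaust the translation invariant products. Section 5 contains the classification of the associative products. In section 6 we apply it to hyperplane arrangements, generic partitions, planar partitions and curved interfaces. There we also prove an impossibility theorem of Schwartz type which only involves step functions. We do not classify the products for interfaces that cannot be locally straightened into a partition, such as tangent curves.

\bigskip
\noindent\textbf{Notation}. Distributions are complex valued, and $\D'=\D'(\RE^n)$. Polyhedra are closed and convex. For a polyhedron $\tau$, $E_\tau$ is its affine hull, $L_\tau$ is the vector space parallel to $E_\tau$, and $\delta_\tau$ is the Hausdorff measure of dimension $\dim\tau$ on $\tau$. If $\dim\tau=n$, then $\delta_\tau$ is the characteristic function $\chi_\tau$. We write $\kappa\lessdot\tau$ if $\kappa$ is a facet of $\tau$, and then $\nu_{\kappa\tau}\in L_\tau$ is the inner unit normal. Vectors and covectors are identified. The derivative along $w\in\RE^n$ is $\partial_w$, $\PO$ is the ring of polynomials, and $\W$ is the ring of differential operators with polynomial coefficients.

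\section{Piecewise smooth distributions on a partition}

In this section we define the products to be classified and describe the space on which they act.

A \emph{partition} is a finite family $\Sigma$ of nonempty polyhedra, called \emph{cells}, with three properties: it covers $\RE^n$, it contains the faces of its members, and the intersection of two cells is empty or is a face of both. Cells of codimension $0$ are \emph{chambers} and cells of codimension $1$ are \emph{walls}.

The cells containing a given cell $\kappa$ define a complete fan of pointed cones in $\RE^n/L_\kappa$. Its rays are the cells $\tau\gtrdot\kappa$. Since a pointed cone is generated by its rays, we have:

\smallskip
(F) If $p\ne q$ are chambers containing $\kappa$, then some cell $\tau\gtrdot\kappa$ lies in $p$ and not in $q$. In particular, if $\kappa$ is not a chamber, no chamber contains all the cells $\tau\gtrdot\kappa$.
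\smallskip

Let $\C_\Sigma$ be the algebra of functions $\psi=\sum_p\psi_p\chi_p$, where $p$ runs over the chambers and $\psi_p\in C^\infty(\RE^n)$. Let $\A_\Sigma\subset\D'$ be the span of the derivatives, of all orders, of these functions.

\begin{definition}
Consider the following properties of a bilinear map $*:\A_\Sigma\times\A_\Sigma\to\D'$:

(P1) $F*G=FG$ for $F,G\in\C_\Sigma$;

(P2) $\partial_w(F*G)=\partial_wF*G+F*\partial_wG$ for all $w\in\RE^n$;

(P3) $(fF)*G=F*(fG)=f(F*G)$ for all $f\in C^\infty$.

\noindent We call $*$ a \emph{Leibniz product} if it satisfies (P1)--(P3). We call it an \emph{algebra product} if it takes values in $\A_\Sigma$, is associative, and satisfies (P1) and (P2).
\end{definition}

Properties (P1) and (P2) imply $f*F=F*f=fF$ for smooth $f$. Indeed, this holds on $\C_\Sigma$, and it passes from $F$ to $\partial_wF$ because $f*\partial_wF=\partial_w(f*F)-\partial_wf*F$. Hence every algebra product is a Leibniz product. By (P3), a Leibniz product is local: its restriction to an open set depends only on the restrictions of the factors.

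The measures $\delta_\tau$ satisfy
\begin{equation}\label{rel}
\ell\,\delta_\tau=0,\qquad
\partial_w\delta_\tau=\sum_{\kappa\lessdot\tau}(w\cdot\nu_{\kappa\tau})\,\delta_\kappa
\end{equation}
for every affine function $\ell$ vanishing on $\tau$ and every $w\in L_\tau$.

For an affine subspace $E$, put $B_E=\W\delta_E$. In adapted coordinates this is a tensor product of copies of $\CO[x]$ and $\CO[\partial]\delta$. It is a simple $\W$-module, and it is defined by the generator $\delta_E$ and the relations \eqref{rel}, in which the sum is now empty (see \cite{Coutinho}).

For a cell $\tau$, take orthogonal coordinates $(y,z)$ with $E_\tau=\{z=0\}$. Let $A_\tau$ be the span of the distributions $g(y)\partial_z^\alpha\delta_\tau$ with $g$ a polynomial. Put $A=\sum_\tau A_\tau$.

\begin{lemma}\label{structure}
(i) $A=\bigoplus_\tau A_\tau$ is a $\W$-module, and $A_\tau\cong B_{E_\tau}$ as $\PO$-modules. Derivatives act on $A_\tau$ as they do on $B_{E_\tau}$, up to terms in the spaces $A_\kappa$ with $\kappa\lessdot\tau$.

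(ii) $A$ is generated over $\W$ by the functions $\chi_p$, and $\A_\Sigma=\bigoplus_\tau C^\infty A_\tau$.
\end{lemma}

\begin{proof}
By Taylor's formula in $z$, an element of $C^\infty A_\tau$ has the form $\sum_\alpha g_\alpha(y)\partial_z^\alpha\delta_\tau$. If it vanishes near the relative interior of $\tau$, then all $g_\alpha$ vanish on $\tau$ and the element is zero. Arguing from the cells of highest dimension downwards, we see that both sums are direct. The rest of (i) follows from \eqref{rel}.

By (i), $A$ has a composition series with factors $B_{E_\tau}$. Suppose that the $\chi_p$ do not generate $A$. Then there is a nonzero $\W$-linear map $\pi:A\to B_E$, for some $E$, that annihilates all $\chi_p$.

Put $m_\tau=\pi\delta_\tau$. Nonzero elements of $B_E$ have support $E$, so $m_\tau\neq0$ implies $E\subset E_\tau$. Choose $\tau$ of least dimension with $m_\tau\ne0$. By \eqref{rel}, $m_\tau$ is invariant under translations along $L_\tau$. Hence $E=E_\tau$ and $m_\tau=c\,\delta_E$ with $c\ne0$.

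As $\tau$ is not a chamber, there is a cell $\rho\gtrdot\tau$. The affine hulls of its other facets do not contain $E$, so \eqref{rel} gives $\partial_\nu m_\rho=c\,\delta_E$ with $\nu=\nu_{\tau\rho}$. This is impossible for a distribution $m_\rho$ supported in $E$, as one sees with a test function that is constant along $\nu$ near $E$. Thus the $\chi_p$ generate $A$, and consequently $\A_\Sigma=C^\infty A$.
\end{proof}

\section{Leibniz products: General results}

We now show that a Leibniz product is determined by finitely many numbers, and we find the conditions that these numbers have to satisfy.

Call the polyhedra $\tau_1,\dots,\tau_r$ \emph{transversal} if their normal spaces $L_{\tau_i}^\perp$ are linearly independent. The tensor power $A^{\otimes r}$ over $\PO$ is a $\W$-module, on which derivatives act by the Leibniz rule.

\begin{lemma}\label{present}
The element $\delta_{\tau_1}\otimes\dots\otimes\delta_{\tau_r}$ vanishes unless the cells are transversal. The $\W$-module $A^{\otimes r}$ is generated by these elements, which we denote by $m_{\tau_1\dots\tau_r}$. A complete set of relations is given by this vanishing and, for transversal cells, by
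\begin{equation}\label{relr}
\ell\,m_{\tau_1\dots\tau_r}=0,\qquad
\partial_wm_{\tau_1\dots\tau_r}=\sum_{i}\sum_{\kappa\lessdot\tau_i}(w\cdot\nu_{\kappa\tau_i})\,m_{\tau_1\dots\kappa\dots\tau_r}.
\end{equation}
Here $\ell$ is affine and vanishes on $E=\bigcap E_{\tau_i}$, and $w$ is parallel to $E$.
\end{lemma}

\begin{proof}
As an $\PO$-module, $A^{\otimes r}$ is the direct sum of the modules $M=B_{E_{\tau_1}}\otimes\dots\otimes B_{E_{\tau_r}}$.

Suppose that the cells are not transversal. Then there are affine functions $\ell_i$ vanishing on $E_{\tau_i}$, not all zero, whose sum is a constant $c$. Each $\ell_i$ is locally nilpotent on $M$, so $M=0$ if $c\ne0$. If $c=0$ and, say, $\ell_1\neq0$, then $\ell_1$ is surjective on the first factor. It is also locally nilpotent on the product of the others, being equal to $-\sum_{i>1}\ell_i$. Again $M=0$.

If the cells are transversal, there are affine coordinates in which the $E_{\tau_i}$ are defined by disjoint sets of coordinates. This shows that $M\cong B_E$, with the product of the generators as generator.

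The relations \eqref{relr} follow from \eqref{rel}. So the module $U$ defined by the stated generators and relations maps to $A^{\otimes r}$. Filter both modules by $\sum\dim\tau_i$. By Lemma \ref{structure}(i), each graded piece of $A^{\otimes r}$ is the direct sum of the corresponding modules $B_E$. By \eqref{relr}, the graded piece of $U$ is a quotient of the same direct sum, and the composite map is the identity. Hence $U\to A^{\otimes r}$ is an isomorphism on graded pieces, and therefore an isomorphism.
\end{proof}

For each cell $\tau$ of codimension $k$, fix a unit $k$-form $n_\tau$ in $\Lambda^kL_\tau^\perp$, with $n_p=1$ for chambers. Put $\omega_\tau=\delta_\tau n_\tau$. By \eqref{rel},
\begin{equation}\label{d}
d\omega_\tau=\sum_{\kappa\lessdot\tau}\delta_\kappa\,\nu_{\kappa\tau}\wedge n_\tau=\sum_{\kappa\lessdot\tau}\pm\,\omega_\kappa .
\end{equation}
So the $\omega_\tau$ span a finite dimensional cochain complex $C_\Sigma$, graded by codimension.

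\begin{definition}
A \emph{cup product} is a graded bilinear product on $C_\Sigma$ such that:

(C1) $\omega_\tau\cdot\omega_{\tau'}$ is a combination of the $\omega_\kappa$ with $\kappa\subset\tau\cap\tau'$;

(C2) $d(\alpha\cdot\beta)=d\alpha\cdot\beta+(-1)^{\deg\alpha}\alpha\cdot d\beta$;

(C3) $1=\sum_p\chi_p$ is a unit.

\noindent It is \emph{transversal} if $\omega_\tau\cdot\omega_{\tau'}=0$ whenever $\tau,\tau'$ are not transversal.
\end{definition}

By (C1) and (C3), the $\chi_p$ are orthogonal idempotents. We call a pair of cells \emph{proper} if it is transversal and $\tau\cap\tau'$ is a cell with affine hull $E_\tau\cap E_{\tau'}$.

\begin{theorem}\label{reduction}
Every Leibniz product takes values in $\A_\Sigma$. The distribution $\delta_\tau*\delta_{\tau'}$ is a multiple of $\delta_{\tau\cap\tau'}$ for proper pairs, and is zero for all other pairs. The formula
\begin{equation}\label{cup}
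\omega_\tau\cdot\omega_{\tau'}=(\delta_\tau*\delta_{\tau'})\,n_\tau\wedge n_{\tau'}
\end{equation}
is a bijection between Leibniz products and transversal cup products. One of the two products is associative if and only if the other is.
\end{theorem}

\begin{proof}
Let $m_{\tau\tau'}$ be a family of distributions that vanishes on non-transversal pairs. We first note that the second relation in \eqref{relr} is equivalent to (C2) for the products $m_{\tau\tau'}\,n_\tau\wedge n_{\tau'}$. Indeed, by \eqref{d}, (C2) reads
\[
\Big(dm_{\tau\tau'}-\sum_{\kappa\lessdot\tau}m_{\kappa\tau'}\,\nu_{\kappa\tau}-\sum_{\kappa\lessdot\tau'}m_{\tau\kappa}\,\nu_{\kappa\tau'}\Big)\wedge n_\tau\wedge n_{\tau'}=0 .
\]
This is trivial for non-transversal pairs. For transversal pairs it says that the $1$-form in brackets vanishes on $L_\tau\cap L_{\tau'}$.

\smallskip
(1) Let $*$ be a Leibniz product. It defines a $\W$-linear map $A^{\otimes2}\to\D'$. Hence the distributions $m_{\tau\tau'}=\delta_\tau*\delta_{\tau'}$ satisfy the relations of Lemma \ref{present}, and by (P3) they determine the product.

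We find their form by induction on $\dim\tau+\dim\tau'$. For a transversal pair, the first relation in \eqref{relr} shows that $m_{\tau\tau'}=u\,\delta_E$ with $u\in\D'(E)$. By locality, $u$ is supported in $\tau\cap\tau'$. By the second relation and the induction hypothesis, $\nabla u$ is a measure carried by faces of $\tau\cap\tau'$ of dimension $\dim E-1$. In particular, $u$ is locally integrable. So $u=0$ if the pair is not proper, and $u$ is constant on $\tau\cap\tau'$ if it is.

It follows that $A*A\subset A$, that $*$ takes values in $\A_\Sigma$, and that \eqref{cup} is a transversal cup product.

\smallskip
(2) Conversely, consider a transversal cup product. For a transversal pair, (C1) and the grading show that $\omega_\tau\cdot\omega_{\tau'}$ is a multiple of $\omega_{\tau\cap\tau'}$, and that it vanishes unless the pair is proper. So \eqref{cup} defines elements $m_{\tau\tau'}\in A$ which satisfy \eqref{relr}. Lemma \ref{present} gives a $\W$-linear map $\mu:A^{\otimes2}\to A$.

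The filtration used in that lemma also shows that $A_\tau\otimes A$ lies in the submodule generated by the $\delta_\rho\otimes\delta_{\rho'}$ with $\rho\subset\tau$. Hence the elements of $\mu(A_\tau\otimes A)$ are supported in $\tau$.

We extend $\mu$ by setting $(fF)*(gG)=fg\,\mu(F\otimes G)$ for $f,g\in C^\infty$ and $F,G\in A$. By symmetry, this is well defined if
\[
\sum_if_iF_i=0\quad\Longrightarrow\quad\sum_if_i\,\mu(F_i\otimes G)=0 .
\]
By Lemma \ref{structure}(ii) we may assume that all $F_i$ lie in one space $A_\tau$. The monomials $z^\beta$ of sufficiently high degree annihilate each $F_i$, and hence each $\mu(F_i\otimes G)$. Expand the $f_i$ in $z$ and use the $\PO$-linearity of $\mu$. The two sums become
\[
\sum_\alpha g_\alpha(y)\,\partial_z^\alpha\delta_\tau
\qquad\text{and}\qquad
\sum_\alpha g_\alpha(y)\,\mu(\partial_z^\alpha\delta_\tau\otimes G),
\]
with the same smooth functions $g_\alpha$. If the first sum is zero, then each $g_\alpha$ vanishes on $\tau$. As a function on $\RE^n$ it then vanishes to infinite order on $\tau$, so it annihilates every distribution supported there \cite[Theorem 2.3.3]{Hormander}. Thus the second sum is zero. The resulting product satisfies (P1)--(P3).

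\smallskip
(3) Both $(F*G)*H$ and $F*(G*H)$ define $\W$-linear maps on $A^{\otimes3}$. By Lemma \ref{present} and (P3), they agree on $\A_\Sigma$ if and only if they agree on the transversal triples $\delta_\tau,\delta_{\tau'},\delta_{\tau''}$. These are exactly the triples with $n_\tau\wedge n_{\tau'}\wedge n_{\tau''}\ne0$. So the condition is the associativity of \eqref{cup}.
\end{proof}

\section{The shifted products}

In this section we extend \eqref{shift1} to $\RE^n$. We use H\"ormander's product \cite[Theorem 8.2.10]{Hormander}. It is defined when there is no $(x,\xi)$ in the wave front set of the first factor with $(x,-\xi)$ in that of the second. It is local, bilinear over $C^\infty$, and satisfies the Leibniz rule.

Call $v\in\RE^n$ \emph{generic} if it lies in none of the spaces $L_\tau+L_{\tau'}$ that are different from $\RE^n$. For a proper pair, let $T_\tau$ and $T_{\tau'}$ be the tangent cones of $\tau$ and $\tau'$ at a relative interior point of $\tau\cap\tau'$.

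\begin{theorem}\label{shifted}
For generic $v$ and all $F,G\in\A_\Sigma$, the limit
\[
F*_vG=\lim_{\epsilon\downarrow0}F(x)\,G(x+\epsilon v)
\]
exists in $\D'$ and defines a Leibniz product. For a proper pair,
\begin{equation}\label{displace}
\delta_\tau*_v\delta_{\tau'}=\frac{\chi_{T_{\tau'}-T_\tau}(v)}{|n_\tau\wedge n_{\tau'}|}\;\delta_{\tau\cap\tau'} .
\end{equation}
\end{theorem}

\begin{proof}
Near a relative interior point of a cell $\rho$, every $\delta_\tau$ is invariant along $L_\rho$. So the wave front set of an element of $\A_\Sigma$ over that point lies in $L_\rho^\perp$. If $\rho,\rho'$ are not transversal, then $E_\rho$ meets $E_{\rho'}-\epsilon v$ for at most one value of $\epsilon$. Hence H\"ormander's product is defined for all small $\epsilon>0$.

Let $\tau,\tau'$ be transversal, and put $E=E_\tau\cap E_{\tau'}$. Write $v=a'-a$ with $a\in L_\tau$ and $a'\in L_{\tau'}$. Then $\delta_\tau(x)\delta_{\tau'}(x+\epsilon v)$ is $|n_\tau\wedge n_{\tau'}|^{-1}$ times the Hausdorff measure of dimension $\dim E$ on the set
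\[
\{x+\epsilon a:\ x\in E,\ x+\epsilon a\in\tau,\ x+\epsilon a'\in\tau'\}.
\]
For $x\notin\tau\cap\tau'$ the two conditions eventually fail. For a proper pair and $x$ in the relative interior of $\tau\cap\tau'$, they eventually hold if $v\in T_{\tau'}-T_\tau$, and eventually fail otherwise. By dominated convergence the limit is \eqref{displace} for proper pairs, and zero for the others.

Now consider $\partial^\alpha\delta_\tau(x)\,\partial^\beta\delta_{\tau'}(x+\epsilon v)$. It vanishes for small $\epsilon$ unless the pair is transversal. In that case every vector is the sum of a vector in $L_\tau$ and a vector in $L_{\tau'}$. A derivative of the first factor along $L_\tau$ is removed by \eqref{rel}. A derivative of the first factor along $L_{\tau'}$ is moved outside the product and onto the second factor, where \eqref{rel} applies again. The second factor is treated in the same way. Convergence follows by induction on $|\alpha|+|\beta|$.

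Smooth coefficients contribute factors $f(x)g(x+\epsilon v)$, which converge in $C^\infty$. Properties (P1)--(P3) pass to the limit.
\end{proof}

Any finitely many polyhedra are unions of cells of a single partition. Hence $\A=\bigcup_\Sigma\A_\Sigma$ is a vector space. A Leibniz product on $\A$ is a bilinear map whose restriction to each $\A_\Sigma$ is a Leibniz product.

Let $\K$ be the span of the characteristic functions of polyhedral cones with apex $0$, modulo null functions. By \eqref{displace} and Theorem \ref{reduction}, the function $v\mapsto F*_vG$ belongs to $\K\otimes\A$. A linear functional $\lambda$ on $\K$ can therefore be applied to it. We write the result as an integral with respect to a finitely additive measure.

\begin{theorem}\label{average}
The translation invariant Leibniz products on $\A$ are exactly the averages
\[
F*_\lambda G=\int F*_vG\;d\lambda(v),\qquad \lambda(1)=1 .
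\]
The functional $\lambda$ is determined by $\delta*g=\lambda(g)\,\delta$ for $g\in\K$.
\end{theorem}

\begin{proof}
Each $*_\lambda$ is a translation invariant Leibniz product, and $\delta*_vg=g(v)\delta$. Conversely, let $*$ be such a product. By Theorem \ref{reduction}, the last formula of the statement defines a functional $\lambda$ with $\lambda(1)=1$. Put $m(F,G)=F*G-F*_\lambda G$.

It suffices to prove that $m(\delta_\tau,\delta_{\tau'})=0$ for all polyhedra $\tau,\tau'$. We use induction on $k=\dim\tau$. By additivity and Theorem \ref{reduction}, we may assume that $\tau,\tau'$ is a proper pair of cells of some partition. Then $m(\delta_\tau,\delta_{\tau'})=c\,\delta_\kappa$ with $\kappa=\tau\cap\tau'$.

If $k=0$, then $\dim\tau'=n$. In this case $c=0$ by the definition of $\lambda$, locality and translation invariance.

Let $k\ge1$ and $\dim\kappa\ge1$. Choose $x_0$ in the relative interior of $\kappa$, and $0\ne w\in L_\kappa$. Let $\tau_1$ and $\kappa_1$ be the intersections of $\tau$ and $\kappa$ with $\{(x-x_0)\cdot w\ge0\}$. By Theorem \ref{reduction}, applied to a finer partition, $m(\delta_{\tau_1},\delta_{\tau'})$ is a locally integrable density on $E_\kappa$. By locality it equals $c\,\delta_{\kappa_1}$. Near $x_0$ we have $\partial_w\delta_{\tau'}=0$, while $\partial_w\delta_{\tau_1}$ is a combination of the measures of polyhedra of dimension $k-1$. The Leibniz rule and the induction hypothesis give $c\,\partial_w\delta_{\kappa_1}=0$ near $x_0$. Hence $c=0$.

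Finally, let $k\geq1$ and $\dim\kappa=0$. Choose $0\ne w\in L_\tau$ and put $\tau''=\tau'+[0,\infty)w$. Since $w\notin L_{\tau'}$, the distribution $\partial_w\delta_{\tau''}$ is a positive multiple of $\delta_{\tau'}$. The set $E_\tau\cap E_{\tau''}$ is a line, so $m(\delta_\tau,\delta_{\tau''})=0$ by the previous case. Differentiating along $w$ and using the induction hypothesis, we get $m(\delta_\tau,\delta_{\tau'})=0$.
\end{proof}

We will see in section 6 that none of these products is associative when $n\ge2$. We therefore return to a fixed partition, and let the two sides depend on the cell.

\section{Associative products}

\begin{definition}
A \emph{shift rule} on $\Sigma$ is a pair of maps $s,t$ from cells to chambers that satisfies $\tau\subset s(\tau)\cap t(\tau)$ for all $\tau$, and condition \eqref{compat}.
\end{definition}

\begin{lemma}\label{consistent}
Let $(s,t)$ be a shift rule. Then $s(\kappa)\ne t(\kappa)$ unless $\kappa$ is a chamber. Moreover, if $\kappa\subset\tau\subset s(\kappa)$ then $s(\tau)=s(\kappa)$. The same holds for $t$.
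\end{lemma}

\begin{proof}
Put $p=s(\kappa)$ and $q=t(\kappa)$. By \eqref{compat}, every cell $\tau\gtrdot\kappa$ lies in $p$ or in $q$. The first statement then follows from (F).

We prove the second by induction on the codimension of $\kappa$. It is enough to treat $\tau\gtrdot\kappa$. Suppose that $\tau\subset p$ and $s(\tau)\ne p$. Then $t(\tau)=q$. By (F), some cell $\rho\gtrdot\tau$ lies in $p$ and not in $q$. As $t(\rho)\neq t(\tau)$, we have $s(\rho)=s(\tau)\ne p$.

Let $\tau'$ be the other cell with $\kappa\lessdot\tau'\lessdot\rho$. It does not lie in $q$, since otherwise the proper face $\rho\cap q$ of $\rho$ would contain two facets of $\rho$. Hence $s(\tau')=p$. The induction hypothesis, applied to $\tau'\subset\rho\subset p$, gives $s(\rho)=p$. This is a contradiction.
\end{proof}

\begin{theorem}\label{cupthm}
The associative cup products on $C_\Sigma$ are in bijection with the shift rules, through
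\begin{equation}\label{peirce}
\chi_{s(\tau)}\cdot\omega_\tau=\omega_\tau=\omega_\tau\cdot\chi_{t(\tau)} .
\end{equation}
All of them are transversal.
\end{theorem}

\begin{proof}
(1) \emph{A product defines a shift rule.} By (C1), $\chi_p\cdot\omega_\tau$ is a multiple of $\omega_\tau$, and it is zero unless $\tau\subset p$. The $\chi_p$ are orthogonal idempotents with sum $1$. So exactly one chamber $s(\tau)$ acts on $\omega_\tau$ from the left as the identity, and the others act as zero. The right action defines $t(\tau)$ in the same way.

Apply $d$ to $\omega_\tau=\chi_{s(\tau)}\cdot\omega_\tau\cdot\chi_{t(\tau)}$. Each of the three resulting terms begins with $\chi_{s(\tau)}$ or ends with $\chi_{t(\tau)}$. Hence $\chi_p\cdot d\omega_\tau\cdot\chi_q=0$ whenever $p\ne s(\tau)$ and $q\ne t(\tau)$. In view of \eqref{d}, this is \eqref{compat}.

\smallskip
(2) \emph{The rule determines the product.} Let $p=s(\tau)$, and let $q\ne p$ be a chamber. Differentiating $\omega_\tau=\chi_p\cdot\omega_\tau$, we obtain
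\[
\chi_q\cdot d\omega_\tau=(\chi_q\cdot d\chi_p\cdot\chi_p)\cdot\omega_\tau .
\]
If there is a wall $e$ with $s(e)=q$ and $t(e)=p$, the bracket is $\pm\omega_e$, with the sign that $\omega_e$ has in $d\chi_p$. Otherwise the bracket is zero. Also, $\omega_e\cdot\omega_\tau=0$ if $t(e)\ne s(\tau)$. So the rule determines the left multiplication by $\omega_e$, for every wall $e$.

Now let $\kappa$ be any cell that is not a chamber. Put $q=s(\kappa)$, and use (F) to choose $\tau\gtrdot\kappa$ not contained in $q$. Then $\omega_\kappa$ occurs in $\chi_q\cdot d\omega_\tau$, so the wall $e$ exists. Since $e\cap\tau\subset q\cap\tau=\kappa$, (C1) gives $\omega_\kappa=\pm\,\omega_e\cdot\omega_\tau$. By associativity and induction on the codimension, the rule determines the left multiplication by $\omega_\kappa$.

\smallskip
(3) \emph{Every shift rule comes from a product.} Let $K$ be the chain complex dual to $C_\Sigma$. We denote its dual basis by $[\tau]$ and its boundary by $b$, so that $b[\kappa]=\sum_{\tau\gtrdot\kappa}\pm[\tau]$.

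Let $N$ be the normalized chain complex of sequences of chambers. It is spanned by the sequences $(p_0,\dots,p_k)$, a sequence with two equal consecutive entries being zero. Its boundary, also denoted by $b$, is the alternating sum of the omissions. The Alexander--Whitney map
\[
\Delta(p_0,\dots,p_k)=\sum_{i=0}^k(p_0,\dots,p_i)\otimes(p_i,\dots,p_k)
\]
is a coassociative and counital chain map $N\to N\otimes N$. We write $p\vee c$ and $c\vee p$ for the chains obtained by prepending and appending $p$.

Define $\phi:K\to N$ by $\phi[p]=(p)$ for chambers and, for the other cells, by
\begin{equation}\label{left}
\phi[\kappa]=s(\kappa)\vee\phi(b[\kappa]).
\end{equation}
We have $b(p\vee c)=c$ if $c$ is a cycle of positive degree, or a $0$-chain whose coefficients add up to zero. By induction, $\phi$ is a chain map.

All sequences in $\phi[\tau]$ begin with $s(\tau)$. So only the cells $\tau$ with $s(\tau)\ne s(\kappa)$ contribute to \eqref{left}. For these, $t(\tau)=t(\kappa)$ by \eqref{compat}, and $s(\kappa)\cap\tau=\kappa$ by Lemma \ref{consistent}. Thus, if $\kappa$ has codimension $k$, the chain $\phi[\kappa]$ is a signed sum over the flags $\kappa=\tau_0\lessdot\dots\lessdot\tau_k$ in which consecutive chambers $p_i=s(\tau_i)$ are distinct. The term given by such a flag is $(p_0,\dots,p_k)$, and
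\begin{equation}\label{path}
p_0=s(\kappa),\qquad p_k=t(\kappa),\qquad \tau_i=p_i\cap\dots\cap p_k .
\end{equation}
Call these sequences the \emph{paths} of $\kappa$. A path determines its flag. So there are no cancellations, and different cells have no path in common. By (F), every cell has a path. Hence $\phi$ is injective.

By \eqref{path}, we can write $\phi[\kappa]=c\vee t(\kappa)$ when $k\geq1$. The boundary of this chain is $(-1)^kc$ plus sequences that end with $t(\kappa)$. Appending $t(\kappa)$ annihilates the latter, and gives the mirror image of \eqref{left}:
\begin{equation}\label{right}
\phi[\kappa]=(-1)^k\,\phi(b[\kappa])\vee t(\kappa).
\end{equation}

Iterating \eqref{left} $i$ times, we see that the component of $\Delta\phi[\kappa]$ of bidegree $(i,k-i)$ is a sum of terms
\[
\pm\,(p_0,\dots,p_{i-1},s(\tau_i))\otimes\phi[\tau_i].
\]
So it lies in $N\otimes\phi K$. Iterating \eqref{right} $k-i$ times, and using that all paths of a cell $\rho$ end with $t(\rho)$, we see that it also lies in $\phi K\otimes N$. Therefore
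\begin{equation}\label{sub}
\Delta(\phi K)\subset\phi K\otimes\phi K .
\end{equation}

Thus $\Delta$ induces a coassociative and counital chain map $K\to K\otimes K$. Its transpose is an associative product on $C_\Sigma$ that satisfies (C2) and (C3). If $\omega_\kappa$ occurs in $\omega_\tau\cdot\omega_{\tau'}$, then some path $(p_0,\dots,p_k)$ of $\kappa$ consists of a path of $\tau$ followed by a path of $\tau'$. By \eqref{path},
\begin{equation}\label{split}
\tau=p_0\cap\dots\cap p_i,\qquad\tau'=p_i\cap\dots\cap p_k ,
\end{equation}
where $i$ is the codimension of $\tau$. This gives (C1). The first two identities in \eqref{path} give \eqref{peirce}.

\smallskip
(4) \emph{Transversality.} By \eqref{sub}, initial and final segments of paths are paths. Hence, for any path $(p_0,\dots,p_k)$, the intersections $e_j=p_{j-1}\cap p_j$ are walls. Let $\nu_j$ be a normal to $e_j$.

The face $\tau_j$ of $p_j$ meets the facet $e_j$ of $p_j$ in $\tau_{j-1}\ne\tau_j$. By convexity, $\tau_j$ meets the hyperplane of $e_j$ without lying in it. So $\nu_j$ is not orthogonal to $L_{\tau_j}$. On the other hand, $\nu_{j+1},\dots,\nu_k$ are orthogonal to $L_{\tau_j}$. It follows that $\nu_1,\dots,\nu_k$ are linearly independent.

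In \eqref{split}, the normal spaces of $\tau$ and $\tau'$ are therefore spanned by $\nu_1,\dots,\nu_i$ and by $\nu_{i+1},\dots,\nu_k$. So $\tau$ and $\tau'$ are transversal. By (1) and (2), every associative cup product is one of those constructed in (3).
\end{proof}

Theorems \ref{reduction} and \ref{cupthm}, together with (P3), now give our main result.

\begin{theorem}\label{main}
Let $\Sigma$ be a partition of $\RE^n$. For every shift rule $(s,t)$ there is exactly one algebra product on $\A_\Sigma$ such that
\[
\psi*\delta_\tau=\psi_{s(\tau)}\,\delta_\tau,\qquad \delta_\tau*\psi=\psi_{t(\tau)}\,\delta_\tau
\]
for all cells $\tau$ and all $\psi\in\C_\Sigma$. There are no other algebra products.
\end{theorem}

Enlarging the space of distributions does not help. Let $\G\subset\D'$ be an associative algebra in which the $\partial_w$ act as derivations and smooth functions act by the usual multiplication. Suppose that $\C_\Sigma$ is a subalgebra. Then the product of $\G$ restricts to a Leibniz product on $\A_\Sigma$. By Theorem \ref{reduction}, $\A_\Sigma$ is a subalgebra, so it is one of the algebras of Theorem \ref{main}.

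Theorem \ref{cupthm} can also be read as a statement about polytopes. If $\Sigma$ is the normal fan of a polytope $P$, then $K$ is the cellular chain complex of $P$. The theorem then lists all coassociative and counital chain maps $K\to K\otimes K$ that send each face to tensor products of its own faces.

\section{Hyperplanes, junctions and curved interfaces}

We now determine the algebra products in some important cases.

\subsection{Hyperplane arrangements}

An arrangement has \emph{normal crossings} if any of its hyperplanes that have a common point have linearly independent normals. For arrangements we can also decide the existence of algebras that are not contained in $\D'$.

\begin{theorem}\label{hyper}
Let $\Sigma$ be the partition defined by $m$ distinct hyperplanes. The following are equivalent:

(a) The arrangement has normal crossings.

(b) $\A_\Sigma$ has an algebra product.

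(c) The span of all derivatives of the functions $\chi_p$ is a linear subspace of some associative algebra $\G$, in which the $\chi_p$ multiply pointwise and the partial derivatives extend to derivations.

\noindent In this case there are exactly $2^m$ algebra products on $\A_\Sigma$, one for each choice of a positive side for every hyperplane.
\end{theorem}

\begin{proof}
Clearly (b) implies (c). Assume (c), and suppose that (a) fails. Choose a minimal family of hyperplanes $\{\ell_j=0\}$, $j=0,\dots,k$, with a common point and dependent normals. Then $k\ge2$. Any $k$ of these hyperplanes have independent normals, and they have the same intersection $E$.

Let $h_j$ be the characteristic function of $\{\ell_j>0\}$, and put $h_j'=\delta(\ell_j)$. All products below are taken in $\G$. For $i\ne j$, differentiate $h_ih_j=h_jh_i$ along a vector $w$ with $d\ell_i(w)=0\ne d\ell_j(w)$. This shows that $h_i$ commutes with $h_j'$.

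Next, differentiate $h_1\cdots h_k$ once along each of $k$ vectors dual to $d\ell_1,\dots,d\ell_k$, and do the same with $\ell_0$ in place of $\ell_1$. We obtain
\[
\delta_E=c\,h_1'h_2'\cdots h_k'=c'\,h_0'h_2'\cdots h_k'
\]
for some constants $c,c'\ne0$. The second expression shows that $\delta_E$ commutes with $h_1$. From $h_1^2=h_1$ we get $h_1'=h_1h_1'+h_1'h_1$. So the first expression gives
\[
\delta_E=h_1\delta_E+\delta_Eh_1=2h_1\delta_E .
\]
Multiplying by $h_1$ we find $h_1\delta_E=0$. Hence $\delta_E=0$, which is absurd.

Now assume (a), and choose positive sides. Let $s(\tau)$ be the chamber containing $\tau$ that lies on the negative side of all hyperplanes through $\tau$. Let $t(\tau)$ be the one on their positive side. If $\kappa\lessdot\tau$, exactly one hyperplane contains $\kappa$ and not $\tau$. Then $s(\tau)=s(\kappa)$ if $\tau$ lies on its negative side, and $t(\tau)=t(\kappa)$ otherwise. So $(s,t)$ is a shift rule, and (b) holds.

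Conversely, consider any shift rule. The four walls through a cell $\kappa$ of codimension $2$ lie in $s(\kappa)\cup t(\kappa)$, so these two chambers are opposite. By Lemma \ref{consistent}, the chambers $t(e)$ and $t(e')$ of two adjacent walls in the same hyperplane lie on the same side of it. Any two walls in a hyperplane are joined by a chain of adjacent walls, so each hyperplane receives a positive side. Finally, each hyperplane through a cell $\tau$ carries a wall of $s(\tau)$ and a wall of $t(\tau)$ containing $\tau$. By Lemma \ref{consistent} again, the rule is the one constructed above.
\end{proof}

\begin{corollary}
Let $n\ge2$. No associative algebra contains $\D'$ as a linear subspace, has derivations extending the partial derivatives, and reproduces the product of the step functions of the three hyperplanes $x_1=0$, $x_2=0$ and $x_1+x_2=0$. Moreover, no Leibniz product on $\A$ is associative.
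\end{corollary}

In particular, the one-dimensional algebra of \cite{DP} has no analogue that contains all piecewise smooth functions of two or more variables.

\subsection{Generic and planar partitions}

Call $\Sigma$ \emph{generic} if every cell of codimension $k$ lies in exactly $k+1$ chambers. The Voronoi diagram of a finite set in general position is an example.

\begin{corollary}
If $\Sigma$ is generic, every linear order of the chambers defines an algebra product on $\A_\Sigma$. The chambers $s(\tau)$ and $t(\tau)$ are the first and the last that contain $\tau$.
\end{corollary}

\begin{proof}
If $\kappa\lessdot\tau$, exactly one of the chambers containing $\kappa$ fails to contain $\tau$. It cannot be both the first and the last. So \eqref{compat} holds.
\end{proof}

\begin{corollary}
Let $n=2$. Then $\A_\Sigma$ has an algebra product if and only if at most four edges meet at each vertex.
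\end{corollary}

\begin{proof}
By \eqref{compat}, each edge at a vertex $\kappa$ lies in $s(\kappa)$ or $t(\kappa)$. So there are at most four.

Conversely, suppose that all vertices have degree three or four. Split each vertex of degree four into two vertices of degree two, by pairing opposite edges. Attach the unbounded ends of edges to one additional vertex. Like every finite multigraph, the result has an orientation in which the numbers of incoming and outgoing edges differ by at most one at each vertex. Let $t(e)$ be the chamber to the left of the edge $e$, and $s(e)$ the chamber to its right.

Around each vertex $\kappa$ of $\Sigma$, the outgoing edges now form one block of one or two consecutive edges, and so do the incoming edges. Two chambers separate these blocks. One of them is $s(e)$ for both of its edges at $\kappa$, and we take it as $s(\kappa)$. The other is $t(e)$ for both of its edges at $\kappa$, and we take it as $t(\kappa)$. Every edge at $\kappa$ lies in one of these two chambers, so \eqref{compat} holds.
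\end{proof}

\subsection{Curved interfaces}

Let an open set $X\subset\RE^n$ be covered by finitely many relatively closed sets, called \emph{phases}. A \emph{chart} is a diffeomorphism of an open set $U\subset X$ onto $\RE^n$ which carries the phases that meet $U$ to the chambers of a partition $\Sigma$. Assume that the charts cover $X$. Let $\A_X$ be the space of distributions that belong locally, in each chart, to the corresponding space $\A_\Sigma$.

\begin{corollary}
The associative products on $\A_X$ that satisfy (P1)--(P3) are in bijection with the pairs of maps $s,t$ from $X$ to the set of phases which, in every chart, are constant on the relative interior of each cell and define a shift rule.
\end{corollary}

\begin{proof}
By (P2) and (P3), the Leibniz rule holds for all smooth vector fields. So the axioms do not depend on the coordinates. A product is local, and hence restricts to an associative Leibniz product in each chart. Theorem \ref{main} gives a shift rule there. Formula \eqref{rule} characterizes $s$ and $t$ independently of the chart, because a change of chart multiplies $\delta_\tau$ by a positive smooth function.

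Conversely, a pair $(s,t)$ defines a product in each chart. Every point in the overlap of two charts lies in a smaller chart contained in both: take a small ball around the point in one of them, and map it radially onto $\RE^n$. There the two products restrict to algebra products with the same shift rule, so they coincide. They therefore define a unique product on $\A_X$.
\end{proof}

\end{document}
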